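# Algebraic exponentiation over arbitrary rings and with several operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the locally algebraically cartesian closed (LACC) varieties of non-associative algebras over every commutative ring, with no homogeneity assumption on the identities. Over any field of characteristic different from 2, the Lie algebras form the only non-abelian example. In characteristic 2 there are exactly three examples, one of which is missing from the published classification. Over any field the list stays the same if we allow finitely many binary operations and arbitrarily many operations of higher arity. It changes if we allow infinitely many binary operations. For varieties defined by multilinear identities we treat all signatures without constants. No computer calculation is used.

## 1. Introduction

Let $K$ be a commutative unital ring. An *algebra* is a $K$-module with a family $\Omega$ of multilinear operations of arities $\ge1$. A *variety* is a class of algebras defined by arbitrary polynomial identities. We write $+$ for its coproduct and put $B\flat X=\ker(B+X\to B)$. The variety is *LACC* when the canonical map
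$$B\flat X+B\flat Y\longrightarrow B\flat(X+Y)$$
is always an isomorphism. This is equivalent to Gray's definition by algebraic exponentiation [G1, GV]. When there are no unary operations, we call a variety *abelian* if all its operations vanish. *Quasi-Lie algebras* are defined by $xy=-yx$ and the Jacobi identity.

### Previous results

Gray [G2] proved that Lie algebras over any commutative ring are LACC. García-Martínez and Gray [GG] proved the same for Lie algebras in any additive, cocomplete, closed symmetric monoidal category.

The best converse I know is due to García-Martínez and Van der Linden [GV]. Over an **infinite field** of characteristic $\neq2$, they show that Lie algebras form the only non-abelian LACC variety with **one operation**. In characteristic 2 they list the Lie and the quasi-Lie algebras. Their proof uses a Gröbner basis computation with 128 equations. They ask for a less computational proof, and they leave open the cases of finite fields and of several operations [GV, §8].

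For the related property of action representability, there is an analogous theorem over infinite fields [GTVV]. Mancini [Ma] has partial extensions of it to several binary operations and to finite fields, assuming multilinear identities and characteristic $\ne2$.

### New results

Write $x^2=xx$.

**Theorem A.** *Let $K$ be any commutative ring. A variety with one binary operation is LACC if and only if, for some $\tau,\nu\in K$, it can be defined by*
$$x(yz)=(xy)z+y(xz),\qquad yx=\tau\,xy,\qquad(1+\tau)\,xy=\nu\,(xy)^2,\tag{1}$$
*together with a set of identities of the two kinds*
$$\lambda x=\mu x^2,\qquad\lambda\,xy=\mu\,(xy)^2\qquad(\lambda,\mu\in K).\tag{2}$$
*A LACC variety with one operation of arity $\ge3$ is abelian.*

**Corollary B.** *Consider varieties with one binary operation.*

1. *Over any field of characteristic $\ne2$, the only non-abelian LACC variety is that of Lie algebras.*
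2. *Over any field of characteristic 2 there are exactly three: Lie algebras, quasi-Lie algebras, and quasi-Lie algebras satisfying $(xy)^2=0$.*
3. *If $2$ is invertible in $K$, the LACC varieties are the varieties of Lie algebras defined by $Ix=0$ and $Jxy=0$, for ideals $I\subseteq J$ of $K$.*

Part 2 corrects [GV]. The argument in Section 6 of that paper assumes that an additional identity of quasi-Lie algebras has a non-trivial multilinear consequence, and $(xy)^2=0$ has none.

**Theorem C.** *Let $K$ be any field. Let $\Omega$ consist of finitely many binary operations and any set of operations of arities $\ge3$. Then every non-abelian LACC variety is term equivalent to one of the varieties in parts 1 and 2 of Corollary B.*

Example 4.3 shows that the finiteness assumption is necessary.

For an associative unital $K$-algebra $R$, a *tensor structure* on $R$-modules will mean a $K$-bilinear product $\boxtimes$ that preserves colimits in each variable, with associativity and symmetry isomorphisms satisfying the pentagon and hexagon axioms. No unit is required. Let $\mathsf{Lie}(\boxtimes)$ be the variety of modules $A$ with an antisymmetric map $A\boxtimes A\to A$ satisfying the Jacobi identity. Our last theorem gives a converse to [GG].

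**Theorem D.** *Let $K$ and $\Omega$ be arbitrary. A variety defined by multilinear identities (for instance, any variety when $\mathbb Q\subseteq K$) is LACC if and only if it is term equivalent to some $\mathsf{Lie}(\boxtimes)$.*

For the varieties not covered by these theorems, we obtain this description only modulo the centre (Section 4).

## 2. Conventions

Unless stated otherwise, $\mathcal V$ is a LACC variety and $F(S)$ is its free algebra on variables $x_s$, $s\in S$. An element of an algebra is *central* if every monomial of degree $\ge2$ vanishes whenever that element is substituted for one of its variables. We use three standard facts.

**(L1)** In an identity, the monomials involving exactly a given set of variables sum to an identity. This follows by setting variables equal to zero.

**(L2)** The full linearisation of a multihomogeneous component of an identity is the multilinear component of an identity. If the component has maximal degree, its full linearisation is itself an identity. This follows by substituting sums of new variables and using (L1).

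**(L3)** Over any commutative ring, the free Lie algebra comes from the free Lie ring by base change and embeds in the free associative algebra. Hence full linearisation is injective on each of its multihomogeneous components. Its multilinear part $\mathrm{Lie}(n)$ is free of rank $(n-1)!$. In the free Lie algebra on $b_1,\dots,b_m,x$, the ideal generated by $x$ is freely generated by the elements
$$w_\alpha(x)=b_{i_1}(b_{i_2}(\cdots(b_{i_k}x))),\qquad\alpha=i_1\cdots i_k,\quad k\ge0.$$
The last statement is Lazard elimination. See [B, Ch. II, §§2–3].

**Lemma 2.1.** *Let $B$ be free. Consider a monomial in the generators of $B$ and in further variables $x_k$, which contains $x_j$ at least twice. It is a linear combination of monomials in elements of the algebras $B\flat F(x_k)$, each having at least two factors from $B\flat F(x_j)$.*

*Proof.* Rename one occurrence of $x_j$ as $x_j'$. By LACC, the result is a polynomial in elements of the $B\flat F(x_k)$ and of $B\flat F(x_j')$. It vanishes when $x_j=0$ or $x'_j=0$, so we may discard the terms that lack a factor from $B\flat F(x_j)$ or from $B\flat F(x_j')$. Now set $x_j'=x_j$. ∎

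## 3. Identities are homogeneous modulo the centre

Let $P(S)\subseteq F(S)$ be the group of elements that are additive in each variable. These elements need not be represented by multilinear polynomials. They vanish when any variable is set to zero.

**Lemma 3.1.** *For $S=\{0,\dots,n\}$ there is an additive endomorphism $\pi$ of $P(S)$ with $\sum_{\sigma\in S_n}\sigma\pi\sigma^{-1}=\mathrm{id}$.*

*Proof.* For non-empty $U\subseteq S$, let $P^U$ consist of the elements of $P(S)$ that vanish in
$$(F(U')\times F(U''))+F(S\setminus U)$$
for every partition $U=U'\sqcup U''$ into non-empty sets. Thus $P^{\{0\}}=P(S)$.

Suppose $U\ne S$ and put $B=F(U)$. By LACC,
$$P(S)\subseteq B\flat F(S\setminus U)=\coprod_{k\notin U}B\flat F(x_k).$$
For $j\notin U$, let $E_{U,j}$ be the endomorphism of this coproduct that is the identity on the $j$-th summand and is induced by $0\colon B\to B$ on the others. The construction is natural in $B$ and in each algebra $F(x_k)$, so $E_{U,j}$ preserves $P(S)$.

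*First, $E_{U,j}P(S)\subseteq P^{U\cup\{j\}}$.* Write $U\cup\{j\}=U'\sqcup U''$ with $j\in U''$, and let $\varphi$ be the corresponding quotient map of $F(S)$. Let $\varphi_0$ be $\varphi$ preceded by setting the variables in $U'$ to zero. The two maps agree on $B\flat F(x_j)$ and on the $x_k$ with $k\notin U$. Hence they agree on the image of $E_{U,j}$. Since $\varphi_0$ kills $P(S)$, the claim follows.

*Second, $u=\sum_{j\notin U}E_{U,j}u$ for $u\in P^U$.* Let $B'=B^{S\setminus U}$, with injections $\iota_j$ and diagonal $\Delta=\sum\iota_j$. By additivity,
$$u(\Delta x_i;x_k)=\sum_{f\colon U\to S\setminus U}u(\iota_{f(i)}x_i;x_k)\qquad\text{in }\ B'\flat F(S\setminus U)=\coprod_kB'\flat F(x_k).$$
The terms with non-constant $f$ vanish because $u\in P^U$. Apply the homomorphism induced on the $k$-th summand by the $k$-th projection $B'\to B$. The left side becomes $u$, and the term with $f\equiv j$ becomes $E_{U,j}u$.

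Iterating the two claims from $U=\{0\}$ proves the lemma, with
$$\pi=E_{\{0,\dots,n-1\},n}\cdots E_{\{0,1\},2}\,E_{\{0\},1}.\qquad∎$$

As in Higman's criterion for relative projectivity, $\pi$ replaces division by $n!$. Say that $f\in F(x_0,z_1,\dots,z_r)$ has *type* $d=(d_1,\dots,d_r)$ if
$$f=v(x_0,z_1,\dots,z_1,\dots,z_r,\dots,z_r),$$
where $v$ is multi-additive and $z_i$ is repeated $d_i$ times. Put $G=S_{d_1}\times\dots\times S_{d_r}$.

**Proposition 3.2.**

(a) *If $\sum_{g\in G}gv=0$, then $f=0$.*

(b) *If a finite sum of elements of distinct types is zero, then each summand is zero.*

(c) *If the full linearisation of a multihomogeneous polynomial $f$ is the multilinear component of an identity, then all values of $f$ are central.*

*Proof.* (a) Let $\pi'=\sum t\pi t^{-1}$, summed over representatives $t$ of the cosets $Gt$. Then $v=\sum_{g\in G}g\pi'g^{-1}v$. The specialisation $s$ sending $v$ to $f$ satisfies $sg=s$. Thus $f=s\pi'\sum_g g^{-1}v=0$.

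(b) Take a summand whose type $d$ has maximal total degree. Replace each $z_i$ by a sum of $d_i$ new variables, and extract the part involving all the new variables, as in (L1). The other types contribute nothing, so $\sum_Ggv=0$. By (a) this summand vanishes. Conclude by induction.

(c) Let $u$ be the identity and $z$ its multilinear component. Let $m(y_0,\dots,y_k)$, with $k\geq1$, be a multilinear monomial in new variables. The identity $m(y_0,\dots,y_{k-1},u)$ is linear in $y_0$. So (b) gives $m(y_0,\dots,y_{k-1},z)=0$, and then (a) gives $m(y_0,\dots,y_{k-1},f)=0$. ∎

## 4. The associated operad and Theorem D

Call the multilinear components of identities of $\mathcal V$ *relations*. Let $O(S)$ be the module of multilinear polynomials in the $x_s$, $s\in S$, modulo relations. These modules form an operad $O$. Put $R=O(1)$ and $M=O(2)$.

By Proposition 3.2(c), every algebra of $\mathcal V$ is an $O$-algebra modulo its centre. If $\mathcal V$ is defined by multilinear identities, it is the variety of all $O$-algebras.

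**Proposition 4.1.** *Let $S$ be finite and non-empty, and let $b$ be a new variable. For $j\in S$, let $\gamma_j(u\otimes m)$ be the result of substituting $m(b,x_j)$ for $x_j$ in $u$. Then*
$$(\gamma_j)\colon\bigoplus_{j\in S}O(S)\otimes_RM\longrightarrow O(S\cup\{b\})\tag{3}$$
*is bijective. In the $j$-th summand, $R$ acts on $O(S)$ through the $j$-th input.*

*Proof.* Put $B=F(b)$. By LACC, a multilinear monomial equals a polynomial in elements of the $B\flat F(x_j)$. Taking the multilinear component of this equality proves surjectivity.

For injectivity, fix $j$. Let $A\in\mathcal V$ be $F(S)$ modulo the monomials with a repeated variable. Then $A=\bigoplus_{U\subseteq S}O(U)=A_0\oplus A_1$, where $A_1$ collects the summands with $j\in U$. Form the algebra
$$A'=A_0\oplus(A_1\otimes_RM),$$
in which operations with two arguments in the second summand vanish and the others are induced from $A$. If $M$ is replaced by a free $R$-module, this algebra embeds in a power of $A$. Passing to a quotient gives $A'\in\mathcal V$.

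By LACC we can define a homomorphism $h\colon B\flat F(S)\to A'$ summand by summand. On $B\flat F(x_k)$, for $k\ne j$, set $b=0$ and map to $A_0$. On $B\flat F(x_j)$, send $u$ to $x_j\otimes\bar u$, where $\bar u\in M$ is the component of $u$ that is bilinear in $b,x_j$. Let $\partial$ be the component of $h$ in $O(S)\otimes_RM$. On the evident representative of $\sum_k\gamma_k(t_k)$, it takes the value $t_j$.

It remains to show that $\partial$ kills every monomial with a repeated variable. For a repeated $x_k$, this follows from Lemma 2.1.

For a repeated $b$, rename one occurrence as $b'$. Consider the three maps $F(b,b')\to B$ sending $(b,b')$ to $(b,b)$, $(b,0)$ and $(0,b)$. Composing with $h$ gives three homomorphisms $F(b,b')\flat F(S)\to A'$. They have the same $A_0$-component, and their second components are derivations along it. The first derivation is the sum of the other two on each $F(b,b')\flat F(x_k)$, and therefore everywhere. The last two kill any monomial containing both $b$ and $b'$, so the first does too. ∎

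For $N,N'\subseteq M$, write $N(N'(1,2),3)$ for the span of the elements $m(m'(x_1,x_2),x_3)$ with $m\in N$ and $m'\in N'$, and similarly for other bracketings. In any arity, let $V_{ij}$ be the span of the composites containing a factor $m(x_i,x_j)$.

By (3), any two of $V_{12},V_{13},V_{23}$ are complementary in $O(3)$, and each is a copy of $M\otimes_RM$. Put
$$T=\{(v_{12},v_{13},v_{23})\in V_{12}\times V_{13}\times V_{23}: v_{12}+v_{13}+v_{23}=0\}.$$
The projections $p_{ij}\colon T\to V_{ij}$ are bijective. We obtain an *associator*
$$\mathsf a=-p_{12}p_{23}^{-1}\colon V_{23}\to V_{12},\qquad\mathsf a(v)\equiv v\pmod{V_{13}}.$$

**Lemma 4.2.** *For any operad satisfying (3), the associator satisfies the pentagon axiom.*

*Proof.* The two sides of the pentagon rewrite an element of $M(1,M(2,M(3,4)))$ as an element of $Y=M(M(M(1,2),3),4)$. By (3) in arity three,
$$M(1,M(3,4))\subseteq V_{13}+V_{14},\qquad M(M(1,2),4)\subseteq V_{14}+V_{24}.$$
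Hence each of the five moves changes an element of $O(4)$ only by an element of $V_{13}+V_{14}+V_{24}$.

Put $Y'=M(M(M(1,2),4),3)$. Applying (3) twice gives
$$V_{24}\subseteq V_{13}+M(M(1,M(2,4)),3)\subseteq V_{13}+V_{14}+Y'.$$
Also by (3), we have $O(4)=Y\oplus Y'\oplus V_{13}\oplus V_{14}$ and $Y\cong M\otimes_RM\otimes_RM$. So the two results agree. ∎

**Proof of Theorem D.** Given a tensor structure, adjoin a unit by giving $K\text{-Mod}\times R\text{-Mod}$ the product
$$(U,X)\otimes(W,Y)=\bigl(U\otimes W,\ (U\otimes Y)\oplus(X\otimes W)\oplus(X\boxtimes Y)\bigr).$$
This is an additive, cocomplete, closed symmetric monoidal category, so its Lie algebras are LACC by [GG]. Those with zero first component are closed under coproducts and kernels. Hence $\mathsf{Lie}(\boxtimes)$ is LACC.

Conversely, for a LACC variety define $X\boxtimes Y=M\otimes_{R\otimes R}(X\otimes Y)$. Use the associator $\mathsf a$ and the symmetry $m\otimes x\otimes y\mapsto-m^{\rm op}\otimes y\otimes x$, where $m^{\rm op}(y,x)=m(x,y)$. The pentagon is Lemma 4.2.

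The maps $p_{ij}$ identify every bracketed product of $X_1,X_2,X_3$, in any order, with $T\otimes_{R^{\otimes3}}(X_1\otimes X_2\otimes X_3)$. Under these identifications every associator and every elementary symmetry is $-1$. So the hexagon commutes, and the Jacobi identity says exactly that $v_{12}+v_{13}+v_{23}=0$ for each triple in $T$.

The operad of $\mathsf{Lie}(\boxtimes)$ therefore maps to $O$, bijectively in arities 1 and 2. Both operads satisfy (3), so the map is an isomorphism by induction on the arity. ∎

**Example 4.3.** Over a field $K$, consider algebras with brackets $[x,y]_k$, $k\in\mathbb Z$, such that $[x,y]_k=-[y,x]_{-k}$ and, for all $a,b,c\in\mathbb Z$,
$$[[x,y]_{a-b},z]_{\min(a,b)-c}+[[y,z]_{b-c},x]_{\min(b,c)-a}+[[z,x]_{c-a},y]_{\min(c,a)-b}=0.$$
We show that this variety is LACC.

Given a planar binary tree with integers on its $n$ leaves, label each internal vertex by the minimum over its left subtree minus the minimum over its right subtree. This is a bijection from $\mathbb Z^n/\mathbb Z(1,\dots,1)$ to the set of integer labellings of the internal vertices.

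Put $X\boxtimes Y=K^{(\mathbb Z)}\otimes X\otimes Y$. The bijection identifies every $n$-fold product with a direct sum of copies of $X_1\otimes\dots\otimes X_n$ indexed by $\mathbb Z^n/\mathbb Z(1,\dots,1)$. Define the symmetry and the associator to preserve this index. They still preserve it when applied inside a larger tree, because $\min$ is commutative and associative. So $\boxtimes$ is a tensor structure, and our variety is $\mathsf{Lie}(\boxtimes)$.

In the free algebra on $x$, the elements $[x,x]_k$ with $k>0$ are linearly independent. The variety is therefore not term equivalent to a variety of quasi-Lie algebras.

## 5. Finitely many binary operations

**Proposition 5.1.** *Let $O$ be an operad over a field $K$ satisfying (3), with $R=K$ and $c=\dim M<\infty$. Then $c\le1$.*

*Proof.* Assume $c>0$. Define an invertible operator $\Phi$ on $M\otimes M$ by $\Phi(l\otimes m)=\sum l'\otimes m'$, where $\mathsf a\bigl(l(1,m(2,3))\bigr)=\sum m'(l'(1,2),3)$. Lemma 4.2 reads
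$$\Phi_{12}\Phi_{13}\Phi_{23}=\Phi_{23}\Phi_{12}.$$

We use the algebras spanned by the two legs of $\Phi$, a standard device for the pentagon equation [BS, D, Mi]. Write $\Phi=\sum a_i\otimes b_i$ with both families linearly independent, and let $\mathcal A,\mathcal B\subseteq\operatorname{End}M$ be their spans. We have
$$\sum a_ia_j\otimes b_i\otimes b_j=\Phi_{23}\Phi_{12}\Phi_{23}^{-1},\qquad\sum a_i\otimes a_j\otimes b_ib_j=\Phi_{12}^{-1}\Phi_{23}\Phi_{12}.\tag{4}$$
So $\mathcal A$ and $\mathcal B$ are closed under multiplication. By Cayley–Hamilton, $1$ is a polynomial in $\Phi$ without constant term. Hence both algebras contain $1$.

Define a non-zero linear form $\varepsilon$ on $\mathcal A$ by $\sum\varepsilon(a_i)b_i=1$. Applying $\varepsilon$ to the first factor of the first equation in (4) gives $\varepsilon(a_ia_j)=\varepsilon(a_i)\varepsilon(a_j)$. As a left module, $\mathcal A$ embeds in $M^c$. So the one-dimensional module $\varepsilon$ is a composition factor of $M$, and $M$ has $\mathcal A$-submodules of dimensions $d$ and $d+1$ for some $d\ge0$.

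Any $\mathcal A$-submodule $N$ satisfies $\Phi(N\otimes M)=N\otimes M$. Consequently, for $\{i,j,k\}=\{1,2,3\}$,
$$N^i:=p_{jk}^{-1}N(i,M(j,k))=p_{ij}^{-1}M(N(i,j),k).$$
The first expression is symmetric in $j,k$, so this subspace of $T$ depends only on $N$ and $i$.

For submodules $N,N'$, compute $N^1\cap N'^2$ in two ways. Through $p_{23}$ it is $N\otimes N'$. Through $p_{12}$ it is $M\otimes(N\cap N'^{\,\rm op})$. Thus $c$ divides $\dim N\cdot\dim N'$. In particular $c$ divides both $d^2$ and $(d+1)^2$, so $c=1$. ∎

**From now on $\Omega$ has no unary operations.** Then $R=K/I$ for an ideal $I$.

**Proposition 5.2.** *Suppose $M\cong K/J$ is generated by a bilinear polynomial, written $xy$. Then $O(n)=\mathrm{Lie}(n)\otimes K/J$ for $n\ge2$, with $xy$ as the bracket. If $M=0$, then $\mathcal V$ is abelian.*

*Proof.* The associator is now a unit $\Phi$ of $K/J$ with $\Phi^3=\Phi^2$, so $\Phi=1$. Write $yx=\sigma xy$ in $M$, where $\sigma^2=1$ in $K/J$. In $O(3)=V_{xy}\oplus V_{xz}$, the first component of $x(yz)$ is $(xy)z$. Since $x(yz)=\sigma x(zy)$, its second component is $\sigma(xz)y=y(xz)$. Hence $x(yz)=(xy)z+y(xz)$ in $O$.

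Interchanging $x,y$ and adding gives $(1+\sigma)(xy)z=0$, so $\sigma=-1$. By (3), the resulting map $\mathrm{Lie}(n)\otimes K/J\to O(n)$ is a surjection between free $K/J$-modules of rank $(n-1)!$. It is therefore bijective.

If $M=0$, all operations take central values by Proposition 3.2(c). Let $\omega$ have arity $n\geq3$. By LACC and centrality, $\omega(b,x_2,\dots,x_n)$ is a polynomial in $x_2,\dots,x_n$ plus a sum of elements of the $F(b)\flat F(x_j)$. None of these terms involves all $n$ variables, so $\omega=0$ by (L1). Now all monomials of degree $\ge3$ vanish, so by (L1) every bilinear relation is an identity. Hence the binary operations vanish too. ∎

This proves the last sentence of Theorem A.

The hypothesis of Proposition 5.2 holds in Theorem C, by Proposition 5.1. It also holds for one binary operation over any ring. Indeed, (3) survives reduction modulo a maximal ideal $\mathfrak m$, so $\dim M/\mathfrak mM\le1$. This space is spanned by $xy$ and its transpose, hence by $xy$ alone. Since $M$ is finitely generated, Nakayama's lemma gives $M=K\cdot xy$.

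## 6. A transfer lemma

Keep the hypothesis of Proposition 5.2. Let $D(A)$ denote the span of the values of the operations on $A$.

Let $\mathcal L$ be the variety of Lie algebras with $Ix=0$ and $Jxy=0$, regarded as $\Omega$-algebras through $O$. By (L2) and (L3), each multihomogeneous component of an identity of $\mathcal V$ vanishes on $\mathcal L$. Thus $\mathcal L\subseteq\mathcal V$.

Let $L(S)$ be the free $\mathcal L$-algebra and put $Z(S)=\ker(F(S)\to L(S))$. This ideal is generated by the squares and the values of relations. By Proposition 3.2(c), *squares are central and $Z(S)$ is central*.

Let $B=F(b_1,\dots,b_m)$, $C=B\flat F(x)$ and $Z_C=C\cap Z(b_1,\dots,b_m,x)$. Then $\bar C=C/Z_C$ is the ideal generated by $x$ in $L(b_1,\dots,b_m,x)$. By Lazard elimination, $\bar C$ is the $\mathcal L$-algebra presented by the generators $w_\alpha$ and the conditions $Jw_\alpha=0$ for $\alpha\neq\emptyset$.

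**Lemma 6.1.** *Let $g$ be a polynomial in two families $(y_\alpha),(y'_\alpha)$, each of whose monomials involves both families. Suppose $g(w(x),w(x'))=0$ in $\mathcal V$.*

(a) *Let $A_1,A_2\in\mathcal V$, and let $N_k\subseteq A_k$ be submodules that are central in $A_1+A_2$. Let $a_\alpha\in A_1$ and $a'_\alpha\in A_2$ be such that $w_\alpha\mapsto a_\alpha$ and $w_\alpha\mapsto a'_\alpha$ define homomorphisms $\bar C\to A_1/N_1$ and $\bar C\to A_2/N_2$. Then $g(a,a')=0$ in $A_1+A_2$.*

(b) *In $F(y,y')$ we have $g(y,y')\in JF(y,y')$.*

*Proof.* (a) By LACC, $g(w(x),w(x'))=0$ in $C+C$. So $g(a,a')$ vanishes in $A_1/N_1+A_2/N_2$. By centrality, $g(a,a')=n_1+n_2$ with $n_k\in N_k$. Projecting to $A_k$ shows that $n_k=0$.

(b) Apply (a) to $A_1=F(y)/JF(y)$ and $A_2=F(y')/JF(y')$, with $N_1,N_2$ the images of $Z(y),Z(y')$. ∎

**Lemma 6.2.** *If $u\in D(C)$ is additive in $x$, then $u=\sum_\alpha f_\alpha(w_\alpha)$ for one-variable polynomials $f_\alpha$ without linear term. For $\alpha\ne\emptyset$, the identity $f_\alpha(ab+cd)=f_\alpha(ab)+f_\alpha(cd)$ holds in $\mathcal V$.*

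*Proof.* The $w_\alpha$ generate $C$ modulo the central ideal $Z_C$. So $u=h(w)$ for a polynomial $h$ without linear terms. By additivity, Lemma 6.1 applies to $g=h(y+y')-h(y)-h(y')$.

For a set of indices $\Lambda$, let $w_\Lambda$ be the family $w$ with the entries outside $\Lambda$ replaced by zero. Take $A_k=C$, $N_k=Z_C$, $a=w_\Lambda$ and $a'=w_{\Lambda'}$, with $\Lambda,\Lambda'$ disjoint. Folding $C+C\to C$ gives
$$h(w_{\Lambda\cup\Lambda'})=h(w_\Lambda)+h(w_{\Lambda'}).$$
So we may take $f_\alpha$ to be $h$ with all variables except $y_\alpha$ set to zero.

For the last assertion, take $A_1=F(a,b)$, $A_2=F(c,d)$, $N_1=Z(a,b)$ and $N_2=Z(c,d)$. Send $w_\alpha$ to $ab$ and to $cd$ respectively, and send the other generators to zero. ∎

## 7. Proofs of Theorem A and Corollary B

Here there is one binary operation. Put $e(x,y)=xy+yx$.

### Necessity

Since squares are central, $D(F(y))=Ky^2$. Call $\mu\in K$ *good* if $a\mapsto\mu a^2$ is additive on $D(A)$ for every $A\in\mathcal V$.

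**Step 1.** *Every relation $z(b_1,\dots,b_m,x)$ with $m\ge1$ satisfies $z=\sum\mu_\alpha w_\alpha^2$ in $\mathcal V$, where $\alpha$ runs over the orderings of $1,\dots,m$ and each $\mu_\alpha$ is good.*

Let $z$ be the multilinear component of an identity $u$, all of whose monomials involve all the variables. Write $u=u_1+u_2$, where $u_1$ is the part of degree one in $x$. By Lemma 2.1, $u_2\in D(C)$. Also $u_2=-u_1$ is additive in $x$. Lemma 6.2 gives $u_1=\sum_\alpha\mu_\alpha w_\alpha^2$, summed over all words, with $\mu_\alpha$ good for $\alpha\ne\emptyset$. Setting the $b_i$ to zero shows that the term with $\alpha=\emptyset$ vanishes.

By goodness, each remaining term arises from a multi-additive element by identifying variables. Its type is the multidegree of $\alpha$. Proposition 3.2(b), applied to the type $(1,\dots,1)$, proves the claim.

In particular $e(x,y)=\nu(xy)^2$ for some $\nu$. Likewise, every $\lambda\in J$ occurs in an identity $\lambda xy=\mu(xy)^2$. Every $\lambda\in I$ occurs in an identity $\lambda x=\mu x^2$, because $D(F(x))=Kx^2$.

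Since $Jxy$ is central, $J$ kills all monomials of degree $\ge3$. Hence $J$ kills $e(x,y)=\nu(xy)^2$. Therefore:
$$\text{an element of }JF(x,y)\text{ that vanishes for }x=0\text{ and for }y=0\text{ lies in }Jxy.\tag{5}$$

**Step 2.** *The cyclic sums of $x(yz)$ and of $(xy)z$ vanish in $\mathcal V$.*

Let $s$ be either sum. It is a relation, so $s=\mu_{12}w_{12}^2+\mu_{21}w_{21}^2$ with good coefficients. An additive even map is killed by 2, so $2s=0$. Now sum the formula for $s$ over the cyclic permutations of the variables. The cyclic sums of $w_{12}$ and $w_{21}$ are central, so their squares vanish, and we obtain $3s=0$. Hence $s=0$.

**Step 3.** *The identities (1) hold for some $\tau$.*

Since $e$ takes central values, Step 2 gives
$$t(xy)=x(ty)-y(tx),\qquad(xy)t=(ty)x-(tx)y,\tag{6}$$
and also $a(c(xy))-c(a(xy))+(xy)(ac)=0$. As in [GV], we expand this identity of degree four. By (6),
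$$a(c(xy))=x(a(cy))-(cy)(ax)-y(a(cx))+(cx)(ay),$$
and similarly with $a,c$ interchanged. Also $(xy)(ac)=((ac)y)x-((ac)x)y$. In this expression, each factor $(ac)t$ may be replaced by $a(ct)-c(at)$, since the difference is central.

The result is an identity as in Lemma 6.1, with $B=F(a,c)$. Its terms formed from $ax$ and $cy$ sum to $-e(ax,cy)$. Apply Lemma 6.1(b) and set all other variables to zero. This gives $e(x,y)\in JF(x,y)$.

By (5), $e(x,y)=(1+\tau)xy$ with $1+\tau\in J$. This proves the last two identities in (1). It also gives $e(y,tx)=0$, so that (6) yields the first.

**Step 4.** *There are no further identities.*

Let $\mathcal W\supseteq\mathcal V$ be defined by (1) and all identities (2) valid in $\mathcal V$. Let $F'$ be its free algebra on a countably infinite set $S$. We show that $F'\to F(S)$ is injective.

By (1), squares are central in $\mathcal W$, and $e(xy,z)=\nu(xy)^2z=0$. Thus squaring is additive on $D(F')$. Let $\Sigma\subseteq F'$ be the span of the squares. By Step 1, $F'/\Sigma\in\mathcal L\subseteq\mathcal V$, so the kernel of $F'\to F(S)$ lies in $\Sigma$.

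Let $\Theta$ be the part of degree $\ge2$ of the free Lie $K$-algebra on $S$. There is a well-defined $K$-linear map
$$Q\colon\Theta\to F',\qquad Q(\ell)=\ell^2\ \text{ for Lie polynomials }\ell\text{ with integer coefficients}.$$
It commutes with substituting sums of variables, or zero, for variables. Since $(a+b)^2=a^2+b^2+\nu(ab)^2$, every element of $\Sigma$ has the form $\sum\mu_sx_s^2+Q(\theta)$.

Suppose such an element vanishes in $\mathcal V$. Setting all variables but one to zero gives $\mu_sx_s^2=0$ in $\mathcal V$, and hence in $\mathcal W$. It remains to treat $Q(\theta)$.

Let $\mathfrak e$ be the ideal of those $\mu$ for which some identity $\lambda xy=\mu(xy)^2$ holds in $\mathcal V$. For such $\mu$, we have in $\mathcal W$
$$\mu((xy)z)^2=\lambda(xy)z=\mu(xy)^2z=0.$$
We may therefore delete from $\theta$ all multihomogeneous components of degree $\ge3$ that lie in $\mathfrak e\Theta$.

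Suppose a component of degree $\ge3$ remains, and linearise one of maximal degree as in (L2). We obtain a multilinear $\theta'$ with $Q(\theta')=0$ in $\mathcal V$. By (L3) over $K/\mathfrak e$, we have $\theta'\notin\mathfrak e\Theta$. Call two of its variables $x,x'$ and the others $b_i$. By the Jacobi identity,
$$\theta'=\sum\mu_{\alpha\beta}\,w_\alpha(x)w_\beta(x').$$
Lemma 6.1(b), applied to $Q(\theta')$, gives $\mu_{\alpha\beta}(xy)^2\in JF(x,y)$ for all $\alpha,\beta$. By (5), every $\mu_{\alpha\beta}$ lies in $\mathfrak e$, a contradiction.

Hence $Q(\theta)=\sum_{s<t}\mu_{st}(x_sx_t)^2$. By (L1) each term vanishes in $\mathcal V$, and so in $\mathcal W$. Thus $\mathcal V=\mathcal W$.

### Sufficiency

Let $\mathcal W$ be defined by (1) and some identities (2). We count the last identity of (1) as one of the second kind. Let $I$ and $J$ now be the ideals generated by the coefficients $\lambda$ in the identities of the first and second kind, respectively. In $\mathcal W$ squares are central, and hence so are $Ix$ and $Jxy$.

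Fix $B,X,Y\in\mathcal W$. Put $X'=B\flat X$, $Y'=B\flat Y$ and $G=X'+Y'$. Define
$$G_0=\{d\in G: Id=0,\ J\,dG=0\}.$$
This submodule contains $D(G)$, so it is an ideal. It also contains $d=bx$ whenever $b\in B$ and $x\in X'\cup Y'$. Indeed $Id=0$, and $Jd\subseteq Kd^2$ is central in $G$.

Consider $G\oplus\epsilon G_0\subseteq G\otimes K[\epsilon]/(\epsilon^2)$. In this algebra $(g+\epsilon d)^2=g^2$, the ideal $I$ kills $\epsilon G_0$, and $J$ kills the $\epsilon$-part of every product. So it belongs to $\mathcal W$. The homomorphisms $x\mapsto x+\epsilon\,bx$ on $X'$ and $Y'$ therefore extend to $G$. They define a derivation $\delta_b\colon G\to G_0$.

Derivations are determined by their values on generators. Hence $\delta_b$ is linear in $b$, and
$$\delta_{bb'}=[\delta_b,\delta_{b'}],\qquad\tau^2\delta_b=\delta_b.$$
For the same reason $\mu(1+\tau)\delta_b=0$ for each identity $\lambda x=\mu x^2$, since its linearisation is $\mu(1+\tau)xy=0$.

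Make $H=B\oplus G$ an algebra by $bg=\delta_bg$ and $gb=\tau\delta_bg$. The equations just obtained give $yx=\tau xy$ and the identities of the first kind in $H$. Squares of elements of $B$ or $G$ are central in $H$, because $\delta_{b^2}=0$ and $\delta_b(g^2)=(1+\tau)(\delta_bg)g=0$.

Since $\delta_b$ is a derivation, every product in $H$ is a sum of products $p$, each formed inside one of the subalgebras $B+X$, $B+Y$, $G$, and each lying in $B$ or $G$. For every identity of the second kind, $\lambda p=\mu p^2$, and this element is central in $H$. So $J$, and in particular $1+\tau$, kills all triple products in $H$. This has two consequences:

* Squaring is additive on $D(H)$, so the identities of the second kind hold in $H$.
* The expression $x(yz)-(xy)z-y(xz)$ is skew-symmetric on $H$. It vanishes on $B^3$, $B\times B\times G$, $B\times G\times G$ and $G^3$, and hence everywhere.

Thus $H\in\mathcal W$. Homomorphisms from $B,X,Y$ to an algebra of $\mathcal W$ induce a homomorphism $f$ on $G$. It satisfies $f(\delta_bg)=f(b)f(g)$, because both sides are derivations along $f$ that agree on $X'$ and $Y'$. Since $B,X,Y$ generate $H$, we conclude that $H=B+X+Y$ and $G=B\flat(X+Y)$. Theorem A is proved. ∎

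### Proof of Corollary B

Let $K$ be a field. An identity of the first kind with $\lambda\neq0$ makes every element central. One of the second kind with $\lambda\ne0$ makes $xy$ central, so that $(xy)^2=0$ and then $xy=0$. In a non-abelian variety, therefore, $\tau=-1$ and every $\lambda$ is zero. This leaves the quasi-Lie algebras and their subvarieties defined by $(xy)^2=0$ or by $x^2=0$. In characteristic $\neq2$ these coincide.

In characteristic 2 they are distinct. The algebra with basis $a,a^2$ and all other products zero satisfies $(xy)^2=0$ but is not a Lie algebra. Next, take the commutative algebra with basis $a,b,c,d,f$, in degrees $1,1,2,3,4$, whose non-zero products are
$$ab=c,\qquad ac=d,\qquad bd=cc=f.$$
The Jacobi identity holds on basis triples with a repetition, since squares are central. By degrees, the only other triple to check is $(a,b,c)$, which gives $2f=0$. So this is a quasi-Lie algebra with $(ab)^2\neq0$. (The non-vanishing of such squares in free quasi-Lie rings is due to Levine [L].)

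Finally, over any ring, (1) gives $2x^2=(1+\tau)x^2=\nu(x^2)^2=0$. If 2 is invertible, all squares vanish, and part 3 follows from Theorem A. ∎

## 8. Proof of Theorem C

Since $\mathcal V$ is not abelian, Section 5 gives $\dim M=1$. Thus Section 6 applies with $I=J=0$, for a bilinear polynomial $xy$ spanning $M$. By Corollary B, it suffices to express every operation as a polynomial in this product.

We first show that $Z_C\subseteq D(C)$. Let $z\in Z_C$, and let $\varphi$ be a linear form on $C/D(C)$. Map $C+C$ to the free Lie algebra $L(y,y')$, using $c\mapsto\varphi(c)y$ on the first summand and $C\to L(x)\cong Ky'$ on the second. Since $z$ is central, LACC gives $zx'=0$ in $C+C$, where $x'$ is the second copy of $x$. Hence $\varphi(z)yy'=0$, so $\varphi(z)=0$, as required.

Let $\omega\in\Omega$. By Proposition 5.2 there is a multilinear polynomial $\ell$ in the product $xy$ such that $z=\omega-\ell$ is a relation. Name its variables $b_1,\dots,b_m,x$. Then $z\in Z_C\subseteq D(C)$, and Lemma 6.2 gives
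$$\omega=\ell+\sum_{\alpha\ne\emptyset}f_\alpha(w_\alpha).\tag{7}$$
The term with $\alpha=\emptyset$ vanishes, as one sees by setting the $b_i$ to zero.

Set all variables in (7) equal to $y$. Each $w_\alpha$ becomes central, so $\omega(y,\dots,y)=\ell(y,\dots,y)\in Ky^2$. This holds for every $\omega$, so $F(y)=Ky+Ky^2$ and $D(F(y))=Ky^2$.

Each $f_\alpha(y)$ is therefore a scalar multiple of $y^2$. So (7) expresses $\omega$ as a polynomial in the product $xy$. ∎
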